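\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\ord}{{\mathcal O}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\ai}{{\rm Ai}}
\newcommand{\vo}{v^{\rm out}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pf}{\noindent{\bf Proof:}\quad}
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title[Resonances across an energy-level crossing]
{Molecular predissociation resonances across an energy-level crossing:\\ Uniform widths and embedded eigenvalues}
\author{Claude}
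\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two coupled one dimensional semiclassical Schr\"odinger operators whose potentials, one bonding and one anti-bonding, cross transversally. We prove a single Airy-type formula for the widths of the resonances. It is uniform on a fixed interval of energies, which may reach from the bottom of the well to above the crossing. For a vector field interaction the remainder has relative order $h\log(1/h)$, and this order is attained. We also show that, near the zeros of the leading term, the width vanishes exactly for sequences of values of $h$, so that the system has embedded eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the life-time of a predissociating diatomic molecule. After the Born-Oppenheimer reduction, the molecule is modelled by a $2\times2$ system of Schr\"odinger operators with a small parameter $h$. One potential has a well, the other one is repulsive, and they cross at the energy $0$. The interaction turns the eigenvalues of the well into resonances, and the problem is to find their imaginary parts (widths).

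The widths are known in several separate ranges of energy. At the bottom of the well, Klein \cite{Kl} gave an exponential bound, and Grigis and Martinez \cite{GM} a complete expansion for the lowest resonance. Ashida \cite{As} treated a fixed energy between the bottom and the crossing, with a relative error $\ord(h^{1/2})$. Fujii\'e, Martinez and Watanabe treated energies $\ord(h^{2/3})$, for an elliptic interaction in \cite{FMW1} and for a vector field in \cite{FMW2}, and then a fixed positive energy in \cite{FMW3}. In these three papers the error is $\ord(h^{1/3})$ relative to the leading order. Degenerate crossings and vanishing interactions were studied in \cite{AFH1,AFH2,Lo}, again at a fixed energy or in a shrinking window.

To our knowledge, two questions have remained open. The first is to join these ranges, and in particular to treat $h^{2/3}\ll|E|\ll1$. The second is what happens at the zeros of the leading coefficients, where only upper bounds on the widths are available.

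Here we answer both. We obtain one formula for all the ranges, with a smaller remainder, and we show that the widths really do vanish. Airy formulas for the widths have been derived formally from Fermi's golden rule since Child \cite{Ch}, and vanishing widths are predicted by the formal theory of \cite{BC}. For embedded eigenvalues in other coupled models, see \cite{CFRM,YL}.

As in \cite{FMW1,FMW2}, we compare exact solutions of the system with scalar ones, and as in \cite{HS} we recover the width from Green's formula. The main tool is an integration by parts, in the spirit of adiabatic perturbation theory, that loses nothing in exponentially weighted norms. It shows that the width is, up to a factor close to $1$, the square of a \emph{real} Wronskian. We compute this Wronskian by means of a differential equation in the energy.

\section{Assumptions and results}

We consider
$$
P=\begin{pmatrix}P_1&hW\\ hW^*&P_2\end{pmatrix},\qquad
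P_j=-h^2\p_x^2+V_j(x),\qquad W=r_0(x)+r_1(x)h\p_x,
$$
where $W^*$ is the formal adjoint of $W$. The first three assumptions are those of \cite{FMW2}, with real coefficients.

{\bf (A1)} $V_1,V_2,r_0,r_1$ are real on $\R$ and holomorphic in $\Gamma=\{|\im x|<c_0\lan\re x\ran\}$, and $r_0,r_1$ are bounded there.

{\bf (A2)} $V_j$ has limits $V_j^\pm$ as $\re x\to\pm\infty$ in $\Gamma$, and $V_2^+<0<\min(V_1^\pm,V_2^-)$.

{\bf (A3)} For some $x^*<0$, one has $V_1<0$ on $(x^*,0)$ and $V_1>0$ outside $[x^*,0]$. Moreover $xV_2(x)<0$ for $x\ne0$, $V_1'(x^*)<0$, $\tau_1:=V_1'(0)>0$ and $\tau_2:=-V_2'(0)>0$.

{\bf (A4)} $I$ is a compact interval with $0$ in its interior, such that for every $E\in I$:
\begin{itemize}
\item $V_2^+<E<\min(V_1^\pm,V_2^-)$;
\item $V_2-E$ has exactly one real zero $x_2(E)$, and $V_1-E$ has exactly two, $x_1^*(E)<x_1(E)$; these zeros are simple;
\item $V_1<V_2$ on $[x_1^*(E),0)$.
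\end{itemize}
As an exception, the left end of $I$ may be $\min V_1$, if this minimum is attained at one point only and $V_1''>0$ there.

Under (A1)--(A3), every small enough $I$ satisfies (A4). Also, $I$ can be slightly enlarged at any end other than $\min V_1$, and we do so without mention.

Fix $\theta>0$ small. A number $z$ is a resonance if $Pw=zw$ has a solution $w\neq0$ such that $w(xe^{i\theta})$ is square integrable. We set $\sigma=\tau_1+\tau_2$, $\tau_3^{-1}=\tau_1^{-1}+\tau_2^{-1}$, and
$$
\A(E)=\int_{x_1^*(E)}^{x_1(E)}\sqrt{E-V_1}\,dx,\qquad e_k=\A^{-1}\big((k+\tfrac12)\pi h\big)\quad(k\ge0).
$$
The eigenvalues of $P_1$ near $I$ are simple and have the form $\tilde e_k=e_k+\ord(h^2)$, uniformly down to the bottom of the well (see \cite{HR,CdV}). We fix $C_0>0$ arbitrarily large, and first recall the known result for a vector field.

\begin{thm}[\cite{FMW2}]\label{old}\sl
Assume (A1)--(A3) and $r_0=0$. The resonances in $[-C_0h^{2/3},C_0h^{2/3}]-i[0,C_0h]$ are numbers $E_k=e_k+\ord(h^2)$. With $\lambda_k=(\A(e_k)-\A(0))/(\A'(0)h^{2/3})$, they satisfy
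\be\label{oldim}
\im E_k=-\frac{\pi^2r_1(0)^2\tau_3^{1/3}}{\sigma\A'(0)}\,\ai'(-\tau_3^{-2/3}\lambda_k)^2\,h^{7/3}+\ord(h^{8/3}).
\ee
\end{thm}

To state our results, define $\zeta(E)$, with the sign of $E$, by
$$
\tfrac23|\zeta(E)|^{3/2}=\Big|\int_0^{x_1(E)}|V_1-E|^{1/2}dx\Big|+\Big|\int_0^{x_2(E)}|V_2-E|^{1/2}dx\Big|.
$$
Let $S(E)$ be this quantity for $E\le0$, and $S(E)=0$ for $E\geq 0$. Taking $V_j$ as variables of integration, one sees that $\gamma=(\zeta/E)^{1/2}$ is positive and analytic on $I\setminus\{\min V_1\}$, with
\be\label{gamma}
\gamma(E)=\tau_3^{-1/3}\Big(1-\frac{2\tau_3}{15}\sum_{j=1}^2\frac{V_j''(0)}{\tau_j^3}\,E+\ord(E^2)\Big).
\ee
We set
\be\label{T0}
T_0(E,h)=\frac{\pi h^{1/3}}{\sqrt\sigma}\Big[(r_0(0)+\kappa h)\gamma^{1/2}\ai(-h^{-2/3}\zeta)
-h^{1/3}r_1(0)\gamma^{-1/2}\ai'(-h^{-2/3}\zeta)\Big],
\ee
where
$$
\kappa=\tau_3r_1(0)\sum_{j=1}^2\frac{V_j''(0)}{\tau_j^2}\Big(\frac12-\frac{2\tau_3}{5\tau_j}\Big)-\frac{\tau_2}{\sigma}\,r_1'(0).
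$$
The relevant scales are
$$
\rho=(|E|+h^{2/3})^{1/2},\qquad \e=(|r_0(0)|+\rho)\sqrt{h/\rho},\qquad \delta=h+\e^2\log(2+\rho^3/h).
$$
When $(r_0(0),r_1(0))\neq(0,0)$, $\e e^{-S/h}$ is the size of the envelope of $T_0$. One always has $\delta=\ord(h^{2/3})$. One has $\delta=\ord(h\log\frac1h)$ if $r_0(0)=0$, or if $E$ stays away from $0$. Finally,
$$
g_k=\frac{\sqrt{2\pi}}{k!}\,(k+\tfrac12)^{k+\frac12}e^{-k-\frac12}=1+\ord\Big(\frac1{k+1}\Big)
$$
denotes Furry's factor \cite{Fu}. Our main result is the following.

\begin{thm}\label{main}\sl
Assume (A1)--(A4). For $h$ small enough, the resonances in $I-i[0,C_0h]$ are those of the numbers $E_k(h)=e_k+\ord(h\delta)$, one for each $k$, that lie in this set. Uniformly in $k$, with $\e$ and $\delta$ taken at $E=e_k$,
\be\label{width}
\im E_k=-\frac{g_kh}{\A'(e_k)}\Big(T_0(e_k,h)+\ord\big(\delta\e e^{-S(e_k)/h}\big)\Big)^2.
\ee
More precisely, there is a real continuous function $T(E,h)=T_0(E,h)+\ord(\delta\e e^{-S/h})$ such that
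\be\label{exact}
\im E_k=-\frac{g_kh}{\A'(e_k)}\,T(\re E_k,h)^2\,(1+\ord(\delta)).
\ee
\end{thm}

At a fixed energy $E\ne0$, the asymptotics of $\ai$ turn \eqref{width} into the formulas of \cite{As} and \cite{FMW3}, now with relative error $\ord(h\log\frac1h)$. Since \eqref{exact} has no additive remainder, it also describes the widths at the zeros of $T_0$.

\begin{thm}\label{zeros}\sl
Assume moreover that $(r_0(0),r_1(0))\ne(0,0)$.

{\rm(i)} Each positive zero $E^0$ of $T_0(\cdot,h)$ is at distance $\ord(h\delta/\rho)$ from a simple zero $E^\sharp$ of $T(\cdot,h)$. If $\re E_k\ge0$ and $E^0$ is the zero closest to $\re E_k$, then, uniformly,
$$
\im E_k=-\frac{h}{\A'(e_k)}\,T_0(\re E_k-E^\sharp+E^0,h)^2\,(1+o(1)).
$$
In particular, $|\im E_k|\asymp h\e^2\min\{1,\rho h^{-1}|\re E_k-E^\sharp|\}^2$.

{\rm(ii)} Let $-a_n$ be the $n$-th zero of $\ai$ if $r_0(0)\ne0$, and of $\ai'$ if $r_0(0)=0$. For each $n$ and all large $k$, there is a value $h=h_{k,n}\sim\A(0)/(k\pi)$ for which $E_k(h)$ is an embedded eigenvalue of $P$, and $E_k(h)=(\tau_3^{2/3}a_n+o(1))h^{2/3}$.

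{\rm(iii)} Every $E_*\ge0$ in $I$ is a limit of embedded eigenvalues $E_k(h_k)$ with $h_k\to0$. So is $E_*=-r_0(0)^2/r_1(0)^2$, if $r_0(0)r_1(0)<0$ and this point is interior to $I$.
\end{thm}

The next result shows that the logarithm in $\delta$ cannot be removed.

\begin{thm}\label{sharp}\sl
Assume (A1)--(A4), and let $E=e_k$ stay in a compact subset of $I\cap(\min V_1,0)$. Then
$$
\im E_k=-\frac h{\A'(E)}\Big(\Big[1+\frac{r_0(0)^2+r_1(0)^2E}{2\sigma\sqrt{|E|}}\,h\log\frac1h\Big]T_0(E,h)+\ord(h^{3/2}e^{-S/h})\Big)^2.
$$
\end{thm}

In the situation of Theorem \ref{old} we obtain the following.

\begin{corollary}\label{cor}\sl
If $r_0=0$ and $e_k=\ord(h^{2/3})$, then
\begin{align}
\re E_k&=\tilde e_k+\frac{h^2}{2\A'(0)}\int_{x^*}^0\frac{r_1^2\sqrt{-V_1}}{V_1-V_2}\,dx+\ord(h^{7/3}),\label{real}\\
\im E_k&=-\frac{h}{\A'(e_k)}\,T_0(e_k,h)^2+\ord(h^{10/3}).\label{imag}
\end{align}
In particular, the remainder in \eqref{oldim} is $\ord(h^3)$.
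\end{corollary}

The real part is also given modulo $\ord(h^{7/3})$ in \cite{FMW2}. In the arXiv version, however, its $h^2$-term lacks the integral in \eqref{real}, the difference $\tilde e_k-e_k$, and the contribution of $\A''(0)^2$ to $e_k$. This is why we quoted it modulo $\ord(h^2)$ only.

We do not claim that $\delta$ is optimal as $E\to0$, nor that $h_{k,n}$ is unique.

\section{Proof of Theorem \ref{main}}

Throughout, $E=\re z\in I$ and $|\im z|\le C_0h$. All estimates are uniform in $z$ and $h$, and $c$ denotes small positive constants. Let $x_0$ be a minimum point of $V_1$. We fix $x_-<x_1^*(\max I)$ with $V_1<V_2$ on $[x_-,0)$, and we fix $x_+$ large. Then $D:=V_1-V_2$ satisfies $D(x)/x\asymp1$ on $[x_-,x_+]$. We also fix $E_0<0$ close to $0$.

\subsection{The scalar equations}
Set $q_j=V_j-z$, $\{f,g\}=h(fg'-f'g)$, and
$$
p_j=(|V_j-E|+|hV_j'|^{2/3}+h)^{1/2},\qquad N_jf=p_j^{1/2}|f|+p_j^{-1/2}|hf'|.
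$$
Then $|\{f,g\}|\le N_jf\,N_jg$. The number $L=\int_{x_-}^{x_+}dx/p_1$ is $\ord(\log\frac1h)$, and it is $\ord(1)$ for $E$ away from $\min V_1$. Hence $hL\lesssim\delta$. We use the weights
$$
\omega_1(x)=e^{-d_1(x_0,x)/h},\quad\omega_2(x)=e^{-d_2(x,x_+)/h},\quad\text{where }d_j(t,x)=\int_t^x\sqrt{(V_j-E)_+}\,.
$$
Since $D$ has the sign of $x$, one has $\omega_1\omega_2\le e^{-S/h}$, with equality at $0$. We call \emph{negligible} a quantity that is $\ord(e^{-(S+c)/h})$. The product $\omega_1\omega_2$ is negligible at a fixed distance from $\Sigma(E)$, where $\Sigma(E)=\{0\}$ for $E\le0$ and $\Sigma(E)=[x_2(E),x_1(E)]$ for $E\ge0$.

Let $u$ and $u_L$ solve $(P_1-z)y=0$ and decay at $+\infty$ and $-\infty$ respectively. Let $v$ solve $(P_2-z)y=0$ and decay at $-\infty$. We normalize them by
$$
u(x_+)=\tfrac12q_1^{-1/4}\omega_1(x_+),\quad u_L(x_-)=\tfrac12q_1^{-1/4}\omega_1(x_-)^{-1},\quad v(x_-)=\tfrac12q_2^{-1/4}\omega_2(x_-).
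$$
At these points, $hu'/u=-\sqrt{q_1}+\ord(h)$, $hu_L'/u_L=\sqrt{q_1}+\ord(h)$ and $hv'/v=\sqrt{q_2}+\ord(h)$. Let $\vo$ solve $(P_2-z)y=0$ with $(y,hy')=((-q_2)^{-1/4},i(-q_2)^{1/4})$ at $x_+$.

\begin{proposition}\label{scalar}\sl
If $h^2f''=q_jf+F$, then for $t,x\in[x_-,x_+]$,
\be\label{prop}
N_jf(x)\lesssim e^{|d_j(t,x)|/h}N_jf(t)+\frac1h\Big|\int_t^xe^{|d_j(s,x)|/h}|F(s)|\,p_j(s)^{-1/2}ds\Big|.
\ee
Moreover $N_1u\asymp\omega_1$ on $[x_0,x_+]$, $N_1u_L\asymp\omega_1^{-1}$ on $[x_-,x_0]$, and $N_2v\asymp\omega_2$ on $[x_-,x_+]$. Finally $|\{v,\vo\}|\asymp1$, and $|\{v,\vo\}|=1+\ord(h+|\im z|/h)$.
\end{proposition}

\pf By Duhamel's formula we may take $F=0$. Let $e=E-\min V_1$ if $j=1$, let $e=1$ if $j=2$, and put $l=h^{2/3}(e+h)^{-1/6}$. Remove the neighborhoods of radius $M_0l$ of the turning points, with $M_0$ a large constant. On them $p_j\asymp h/l$ and $d_j=\ord(h)$, so Gronwall's lemma gives \eqref{prop} there.

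On the remaining intervals, of which there are at most three, one has $|q_j|\asymp p_j^2$ and
$$
h\int\Big(\frac{|q_j''|}{|q_j|^{3/2}}+\frac{|q_j'|^2}{|q_j|^{5/2}}\Big)dx\lesssim M_0^{-1/2},\qquad
\int\Big|\re\sqrt{q_j}-\sqrt{(V_j-E)_+}\Big|dx\lesssim h.
$$
Near the bottom of the well, this is checked in a Morse coordinate, in which $V_1-E=x^2-e$. The Liouville-Green theorem \cite[Ch.~6]{Ol} therefore gives the solutions $q_j^{-1/4}\exp(\pm\int\sqrt{q_j}/h)$, with their derivatives, up to a relative error $\ord(M_0^{-1/2})$. This proves \eqref{prop}. It also proves the two-sided bounds on the forbidden interval where $u$, $u_L$ or $v$ is recessive. On the rest of the stated intervals $d_j=\ord(h)$, and we use \eqref{prop} in both directions.

The last assertion follows from the connection formula at a simple turning point \cite[Ch.~11]{Ol}. Near $x_+$ it reads
$v=C(-q_2)^{-1/4}\big(\cos(h^{-1}\int_{x_2(z)}^x\sqrt{-q_2}-\frac\pi4)+\ord(h)\big)$, with $|C|=1+\ord(h)$, and it may be differentiated.
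\epf

By \eqref{prop}, $N_1u\lesssim\omega_1$ and $N_2\vo\lesssim\omega_2^{-1}$ on all of $[x_-,x_+]$. We fix a solution $u^+$ of $(P_1-z)y=0$ with $\{u,u^+\}=1$ and $N_1u^+(x_0)\asymp1$. Then $N_1u^+\lesssim\omega_1^{-1}$ on $[x_0,x_+]$.

\begin{proposition}\label{hermite}\sl
There is a real function $\varphi_k$ on $[x_-,x_+]$ such that $\|\varphi_k\|^2_{L^2}=\A'(e_k)/g_k+\ord(h^2)$ and such that, if $\vartheta:=(h+|z-e_k|/h)L$ is small,
$$
N_1(u-\varphi_k)\lesssim\vartheta\omega_1\ \text{ on }[x_0,x_+],\qquad N_1(u_L-(-1)^k\varphi_k)\lesssim\vartheta\omega_1^{-1}\ \text{ on }[x_-,x_0].
$$
\end{proposition}

\pf Following \cite{Ol2}, let $s(x,E)$ be the increasing solution of
\be\label{weber}
s'^2Q=V_1-E,\qquad Q=s^2-\mu,\quad\mu=2\A(E)/\pi,
\ee
that maps the turning points to $\pm\sqrt\mu$. It is analytic in $(x,E)$. This is classical, except perhaps at $(x_0,\min V_1)$. There, rescale so that $V_1-E$ is a small perturbation of $x^2$ in the algebra $\mathcal W$ of absolutely convergent power series on the unit disc. The linearization of \eqref{weber} at $(s,\mu)=(x,0)$ is $(\dot s,\dot\mu)\mapsto2x(x\dot s)'-\dot\mu$. It is an isomorphism from $\{\dot s:\dot s'\in\mathcal W\}\times\mathbb C$ onto $\mathcal W$, so the implicit function theorem applies.

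Take $E=e_k$, so that $\mu=(2k+1)h$. Let $H$ be the normalized Hermite function with $h^2H''=QH$, positive near $+\infty$. Set $\varphi_k=(\pi/2g_k)^{1/2}s'^{-1/2}H(s)$. Then $(P_1-e_k)\varphi_k=\ord(h^2)\varphi_k$ pointwise. For $s\ge\sqrt\mu+c$,
$$
H(s)=(g_k/2\pi)^{1/2}Q^{-1/4}e^{-\int_{\sqrt\mu}^s\sqrt Q/h}(1+\ord(h)),
$$
and this may be differentiated. The constant is found by comparing with the behaviour $(\pi h)^{-1/4}(2^k/k!)^{1/2}(s/\sqrt h)^ke^{-s^2/2h}$ of $H$ at infinity. Since $|\p_Ed_1|\lesssim L$ near $e_k$, we get $N_1(u-\varphi_k)\lesssim\vartheta\omega_1$ at $x_+$. By \eqref{prop} the same holds on $[x_0,x_+]$. The left side is treated symmetrically.

For the norm, write $\p_Es=\psi(s)$. Differentiating \eqref{weber} in $E$ gives $s'^{-2}=\mu'(E)-(2\psi'Q+\psi Q')$. The function $y=H^2$ satisfies $h^2y'''=4Qy'+2Q'y$, whence $\int(2\psi'Q+\psi Q')H^2ds=\ord(h^2)$. Thus $\int s'^{-2}H^2ds=\mu'(E)+\ord(h^2)$, as required.
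\epf

\subsection{The interaction}
Set $\eta=\sqrt{h\rho}\le\rho^2$, $m=(\rho^2+|x|)^{1/2}$, $R=|r_0(0)|+m$, and $W^\flat=r_0-r_1h\p_x$. Since $p_j\lesssim m$,
$$
|Wf|+|W^*f|+|W^\flat f|\lesssim R\,p_j^{-1/2}N_jf .
$$

\begin{proposition}\label{key}\sl
Let $J\subset[x_-,x_+]$ be an interval, let $J_\eta=J\cap\{|x|\ge\eta\}$, and let $h^2f_j''=q_jf_j+F_j$ on $J$. Then
\be\label{ibp}
\int_Jf_1Wf_2\,dx=\int_{J_\eta}\frac{F_2W^\flat f_1-F_1Wf_2}{D}\,dx+\ord(\e)\sup_J(N_1f_1\,N_2f_2),
\ee
and the same formula holds for $\int_Jf_2W^*f_1\,dx$. Moreover,
\be\label{ints}
h\int_{J_\eta}\frac{R^2}{|x|p_j}\,dx\lesssim\delta,\qquad h\int_{J_\eta}\frac{Rm}{x^2\sqrt{p_1p_2}}\,dx\lesssim\e.
\ee
\end{proposition}

\pf One has $\max(p_1,p_2)\asymp m$. Also $p_j\asymp m$ for $|x|\le\eta$, and elsewhere unless $|x|\asymp\rho^2$ or $|x|\asymp1$. In these two zones the turning points are simple, apart from the bottom of the well. So, on each dyadic block $|x|\asymp X\ge\eta$, one has $\int(m/p_j)^{1/2}\lesssim X$ and $\int m/p_j\lesssim X$, except that the last bound becomes $L$ when $X\asymp1$.

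The second integral in \eqref{ints} is therefore $\lesssim\sum_XhR(X)/X\lesssim\e$. The first is $\lesssim hL+\sum_XhR(X)^2/m(X)$. Here each of the $\ord(\log(2+\rho^3/h))$ blocks with $X\le\rho^2$ contributes $\ord(\e^2)$, and the others contribute $\ord(\e^2+h)$ in total. This proves \eqref{ints}. We also have
\be\label{bdry}
\frac{hRm}{|x|\sqrt{p_1p_2}}\lesssim\e\qquad(|x|\ge\eta).
\ee
This is clear where $p_1\asymp p_2\asymp m$. For $|x|\asymp\rho^2\ll1$ we use $p_j\gtrsim h^{1/3}$, which gives the bound $\e h^{1/3}/\rho$. For $|x|\asymp1$ we use $p_j\ge h^{1/2}$, which gives $h^{3/4}$, while $\e\gtrsim h^{2/3}$.

Now put $B=h(f_1'f_2-f_1f_2')$ and $K=h^2f_1'f_2'-q_2f_1f_2$. Differentiation gives
\be\label{ident}
\begin{aligned}
Df_1f_2&=hB'-F_1f_2+F_2f_1,\\
Df_1hf_2'&=hK'+hV_2'f_1f_2-F_1hf_2'-F_2hf_1'.
\end{aligned}
\ee
Multiply these by $r_0/D$ and $r_1/D$ respectively, add them, and integrate by parts on $J_\eta$. The terms with $F_j$ are those of \eqref{ibp}. Let $\Pi$ be the supremum in \eqref{ibp}. Then $|B|+|K|/m\lesssim m(p_1p_2)^{-1/2}\Pi$. Hence the boundary terms are bounded by $\Pi$ times \eqref{bdry}, and the remaining integrals by $\Pi$ times the second integral in \eqref{ints}. On $|x|\le\eta$ the integrand $f_1Wf_2$ is $\ord(R\Pi/\rho)$, which contributes $\ord(\e\Pi)$.

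Finally, $f_2W^*f_1=f_1Wf_2-h(r_1f_1f_2)'$, and $h(p_1p_2)^{-1/2}\lesssim h^{2/3}\lesssim\e$.
\epf

Let $w=(w_1,w_2)$ solve $Pw=zw$, and let $(P_j-z)y=0$. Then $\{y,w_1\}'=yWw_2$ if $j=1$, and $\{y,w_2\}'=yW^*w_1$ if $j=2$. Apply Proposition \ref{key} to $y$ and $w_{3-j}$, whose source term is $hW^*w_1$ or $hWw_2$. This gives
\be\label{pair}
\big|\{y,w_j\}(x'')-\{y,w_j\}(x')\big|\lesssim\sup_{[x',x'']}N_jy\,\big(\e N_{3-j}w_{3-j}+\delta N_jw_j\big).
\ee

\begin{proposition}\label{pert}\sl
Let $\omega>0$ be a weight on $J=[x',x'']$, and set $\|f\|_j=\sup_JN_jf/\omega$. Let $Pw=zw$, and let $f=w_j-y$ with $(P_j-z)y=0$. Put $\mathcal E_j=\e\|w_{3-j}\|_{3-j}+\delta\|w_j\|_j$.

{\rm(i)} Let $x_*$ be an end of $J$, and assume $e^{|d_j(t,x)|/h}\omega(t)\le\omega(x)$ whenever $t$ lies between $x_*$ and $x$. Then $\|f\|_j\lesssim N_jf(x_*)/\omega(x_*)+\mathcal E_j$.

{\rm(ii)} Let $y^\pm$ solve $(P_j-z)y^\pm=0$, with $|\{y^-,y^+\}|\gtrsim1$ and $N_jy^\pm\lesssim\Theta^{\pm1}$ for some function $\Theta>0$. Assume that $\omega\Theta$ is nondecreasing and $\omega/\Theta$ is nonincreasing. Then
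$$
\|f\|_j\lesssim\frac{|\{y^+,f\}|}{\omega\Theta}(x')+\frac{\Theta|\{y^-,f\}|}{\omega}(x'')+\mathcal E_j .
$$
\end{proposition}

\pf (i) At a given point $x$, $N_jf(x)$ is the sum of the moduli of the brackets of $f$ with the two scalar solutions whose data $(y,hy')$ at $x$ are $(p_j^{-1/2},0)$ and $(0,p_j^{1/2})$. Transport these brackets to $x_*$ by \eqref{pair}, and use \eqref{prop}.

(ii) One has $\{y^-,y^+\}f=\{f,y^+\}y^-+\{y^-,f\}y^+$, and the same for $f'$ with the derivatives of $y^\pm$. By \eqref{pair}, transport $\{f,y^+\}$ to $x'$ and $\{y^-,f\}$ to $x''$.
\epf

\subsection{The overlap integral}

\begin{proposition}\label{overlap}\sl
For real $z=E\in I$, one has $\int_{x_-}^{x_+}uWv\,dx=T_0(E,h)+\ord(h\e e^{-S/h})$.
\end{proposition}

\pf If $E$ stays below a negative constant, only a neighborhood of $0$ matters. There $u$ and $v$ equal $\frac12q_j^{-1/4}\omega_j(1+\ord(h))$, with $j=1,2$ respectively, and Laplace's method gives
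\be\label{laplace}
\int uWv\,dx=\frac12\Big(\frac{\pi h}{\sigma\sqrt{|E|}}\Big)^{1/2}e^{-S/h}\big(r_0(0)+r_1(0)\sqrt{|E|}+\ord(h)\big).
\ee
By the asymptotics of $\ai$, this is the assertion. It remains to treat $E\ge E_0$.

Let $\xi_j(x,E)$ be the analytic solution of $\xi_j'^2\xi_j=V_j-E$ that vanishes at $x_j(E)$. For $j=1$ it is defined on $x>x_1^*(E)$. The Langer functions
$$
U_j=\sqrt\pi\,h^{-1/6}|\xi_j'|^{-1/2}\ai(h^{-2/3}\xi_j)
$$
satisfy $h^2U_j''=q_jU_j+F_j$, where $F_j$ is $h^2U_j$ times a smooth function. They also satisfy, exactly,
\be\label{dE}
\p_EU_j=\alpha_jU_j'-\tfrac12\alpha_j'U_j,\qquad\alpha_j=\p_E\xi_j/\xi_j'.
\ee
Take a smooth cutoff $\chi(x,E)$, equal to $1$ near $\Sigma(E)$ and supported in $(x_1^*(E),x_+)$. Terms with derivatives of $\chi$ will be negligible. For smooth $f$, set
$$
\lan f\ran_0=\int\chi fU_1U_2\,dx,\qquad\lan f\ran_1=\int\chi fU_1hU_2'\,dx,\qquad I_j=\lan1\ran_j .
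$$
By \eqref{prop}, $N_1(u-U_1)\lesssim h\omega_1$ and $N_2(v-U_2)\lesssim h\omega_2$ on the support of $\chi$. Proposition \ref{key}, which holds for any smooth coefficients, then gives
$$
\int uWv\,dx=\lan r_0\ran_0+\lan r_1\ran_1+\ord(h\e e^{-S/h}).
$$
It also gives $\lan f\ran_0=\ord(M)$ and $\lan f\ran_1=\ord(\rho M)$, where $M=\sqrt{h/\rho}\,e^{-S/h}$.

Write $f=f(0)+D\tilde f$ and apply \eqref{ident} to $U_1,U_2$. Here $B=h(U_1U_2)'-2U_1hU_2'$ and $K=h(U_1hU_2')'-2q_2U_1U_2-U_1F_2$. Modulo $\ord(h^2M)$, integration by parts gives $\lan f\ran_0=f(0)I_0+2h\lan\tilde f'\ran_1$ and $\lan f\ran_1=f(0)I_1+h\lan2q_2\tilde f'+V_2'\tilde f\ran_0$. Iterating once, we obtain
\be\label{red}
\begin{aligned}
\lan f\ran_0&=f(0)I_0+2h\tilde f'(0)I_1+\ord(h^2M),\\
\lan f\ran_1&=f(0)I_1-h\big(2E\tilde f'(0)+\tau_2\tilde f(0)\big)I_0+\ord(h^2M).
\end{aligned}
\ee
Next, \eqref{dE} and an integration by parts give, modulo $\ord(h^2M)$,
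$$
h\p_EI_0=\lan\alpha_2-\alpha_1\ran_1-\tfrac h2\lan3\alpha_1'+\alpha_2'\ran_0,\qquad
h\p_EI_1=\lan(\alpha_2-\alpha_1)q_2\ran_0+\tfrac h2\lan\alpha_2'-3\alpha_1'\ran_1 .
$$
For $E<0$ one has $(\alpha_2-\alpha_1)(0,E)=-S'/\sqrt{|E|}=\zeta'\gamma$. By analyticity, $(\alpha_2-\alpha_1)(0,E)=\zeta'\gamma$ for all $E$. So \eqref{red} yields a closed system,
$$
h\p_EI_0=\zeta'\gamma I_1+hb_0I_0+\ord(h^2M),\qquad h\p_EI_1=-E\zeta'\gamma I_0+hb_1I_1+\ord(h^2M),
$$
where $b_0(E)$ and $b_1(E)$ are analytic.

Define $\lambda(E)$ and $\nu(E)$ by
$$
2\lambda'/\lambda=b_0+b_1+\gamma'/\gamma,\qquad\lambda(E_0)=\gamma(E_0)^{1/2},\qquad\zeta'\nu=\lambda'/\lambda-b_0 .
$$
Substitute $I_0=\lambda X_0$ and $I_1=\lambda\gamma^{-1}(X_1+h\nu X_0)$. The system becomes
$$
h\p_\zeta X_0=X_1+\ord(h^2M),\qquad h\p_\zeta X_1=-\zeta X_0+\ord(h^2M).
$$
We solve it from $E_0$ upwards, with data given by \eqref{laplace} for $W=1$ and for $W=h\p_x$. In the norm $\rho^{1/2}|X_0|+\rho^{-1/2}|X_1|$, the Airy propagator from $E'$ to $E\geq E'$ is $\ord(e^{(S(E')-S(E))/h})$. The remainders therefore contribute $\ord(h^{3/2}e^{-S/h}\int dE'/\rho)=\ord(h^{3/2}e^{-S/h})$. Thus
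$$
X_0=\frac{\pi h^{1/3}}{\sqrt\sigma}\ai(-h^{-2/3}\zeta)+\ord(hM),\qquad
X_1=-\frac{\pi h^{2/3}}{\sqrt\sigma}\ai'(-h^{-2/3}\zeta)+\ord(h\rho M).
$$
Comparison with \eqref{laplace} shows that $\lambda=\gamma^{1/2}$ on $[E_0,0)$. By analyticity this holds everywhere.

Inserting this into \eqref{red}, we get the assertion with the constant $r_1(0)\nu(0)/\gamma(0)-\tau_2r_1'(0)/\sigma$ in place of $\kappa$. (The coefficient of $hI_0$ may be frozen at $E=0$, since $h|E|M\lesssim h\e e^{-S/h}$.) To identify this constant, differentiate $\xi_j'^2\xi_j=q_j$ in $E$. This gives $2\alpha_j'q_j+\alpha_jV_j'=-1$, so that $\alpha_j'(0,0)=V_j''(0)/3\tau_j^2$. Hence
$$
b_0(0)=-\frac{\tau_2}{\sigma}(\alpha_2'-\alpha_1')-\frac{3\alpha_1'+\alpha_2'}2=\sum_{j=1}^2\frac{V_j''(0)}{\tau_j^2}\Big(\frac{\tau_3}{3\tau_j}-\frac12\Big).
$$
Since $\nu/\gamma=\tau_3(\gamma'/2\gamma-b_0)$ at $E=0$, \eqref{gamma} shows that the constant is $\kappa$.
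\epf

\subsection{Solutions of the system}
Let $\V_L$ be the space of solutions of $Pw=zw$ that are in $L^2(-\infty,x_-)$. Let $\V_R$ be the space of those that are in $L^2(x_++e^{i\theta}\R_+)$.

\begin{proposition}\label{infty}\sl
The spaces $\V_L$ and $\V_R$ consist of exponentially decaying solutions. They are defined respectively by conditions
\be\label{bc}
\begin{aligned}
hw'(x_-)&=\big({\rm diag}(\sqrt{q_1},\sqrt{q_2})+\ord(h)\big)w(x_-),\\
hw'(x_+)&=\big({\rm diag}(-\sqrt{q_1},i\sqrt{-q_2})+\ord(h)\big)w(x_+),
\end{aligned}
\ee
with matrices that are holomorphic in $z$ and continuous in $h$. The number $z$ is a resonance if and only if $\V_L\cap\V_R\ne\{0\}$. Moreover, $\V_R$ contains a solution $\hat Z$, holomorphic in $z$, with $\hat Z(x_+)=(1,\ord(h))$. It decays exponentially on the positive real axis, and it is real for real $z$.
\end{proposition}

\pf Substitute $w_j=q_j^{-1/4}(s_j^++s_j^-)$ and $hw_j'=q_j^{1/4}(s_j^+-s_j^-)$. On $(-\infty,x_-]$, and on the rays $x_++te^{i\phi}$ with $0\le\phi\le\theta$, the system becomes $hs'=({\rm diag}(\pm\sqrt{q_j})+\ord(h))s$.

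We use the following standard fact. Suppose that, in the parameter $t$ of the ray, the real parts of the diagonal entries lie on either side of $-a$, at a fixed distance from it. Integrate the equations of the lower group from $0$ and the others from $\infty$. The contraction principle then shows that the solutions $\ord(e^{-at/h})$ form a graph of slope $\ord(h)$ over the lower group of coordinates at $t=0$. This graph inherits the dependence on parameters, and all other solutions grow exponentially relative to $e^{-at/h}$.

For $x_+$ large, we apply this with a small $a>0$ on $(-\infty,x_-]$ and on the ray $\phi=\theta$, and we get \eqref{bc}. For $\theta$ small, we can also apply it on every ray $\phi\in[0,\theta]$ with $a=\frac12(V_1^+-E)^{1/2}$. This isolates $s_1^-$ and defines $\hat Z$.

Passing from a ray to a nearby one multiplies solutions by at most $e^{C|\phi-\phi'|t/h}$, which preserves these splittings. So $\hat Z$ does not depend on $\phi$, and taking $\phi=0$ shows that it is real for real $z$. For the same reason, $\V_L$ and $\V_R$ are the spaces of solutions that are in $L^2$ on the two halves of $e^{i\theta}\R$.
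\epf

For two solutions of $Pw=zw$, the Wronskian
$$
[y,w]=\{y_1,w_1\}+\{y_2,w_2\}+hr_1(y_2w_1-y_1w_2)
$$
is independent of $x$. It therefore vanishes on $\V_L\times\V_L$ and on $\V_R\times\V_R$. Let $Z=u(x_+)\hat Z$, and let $Y\in\V_L$ satisfy $Y(x_-)=(0,v(x_-))$. We define
$$
T(z,h)=[Z,Y].
$$
This function is continuous, and it is real for real $z$.

Apply Proposition \ref{pert}(i) to both components of $Z$ on $[0,x_+]$, with $\omega=\omega_1$. This is allowed because $V_2\le V_1$ there. Do the same for $Y$ on $[x_-,0]$, with $\omega=\omega_2$. Since $h+\e^2\lesssim\delta$, we obtain
\be\label{YZ}
\begin{aligned}
N_1(Z_1-u)&\lesssim\delta\omega_1,&N_2Z_2&\lesssim\e\omega_1&&\text{on }[0,x_+],\\
N_2(Y_2-v)&\lesssim\delta\omega_2,&N_1Y_1&\lesssim\e\omega_2&&\text{on }[x_-,0].
\end{aligned}
\ee
Evaluate $T$ at $x=0$. Modulo $\ord(\delta\e e^{-S/h})$,
$$
T=\big(\{u,Y_1\}-\{v,Z_2\}-hr_1uv\big)(0)=\int_{x_-}^0uWY_2\,dx+\int_0^{x_+}vW^*Z_1\,dx-hr_1uv(0),
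$$
because the boundary terms at $x_\pm$ are negligible. By Proposition \ref{key} and \eqref{YZ}, we may replace $Y_2$ by $v$ and $Z_1$ by $u$, with the same error. Integrating by parts in the second integral, we get
\be\label{Tuv}
T=\int_{x_-}^{x_+}uWv\,dx+\ord(\delta\e e^{-S/h})=\ord(\e e^{-S/h}).
\ee
Together with Proposition \ref{overlap}, this gives $T=T_0+\ord(\delta\e e^{-S/h})$ for real $z$.

By construction $T=\omega_1(x_+)\omega_2(x_-)\hat T(z)$, with $\hat T$ holomorphic. By \eqref{Tuv}, $|\hat T|\lesssim\e e^{(d_1(0,x_+)+d_2(x_-,0))/h}$, and this exponent is $h^{-1}$ times a Lipschitz function of $E$. For $E-\min V_1\gtrsim h$, Cauchy's inequality on a disc of radius $ch$ gives
\be\label{cauchy}
|T(z,h)-T(E,h)|\lesssim\e\,|\im z|/h .
\ee

\subsection{Location of the resonances}
Let $0\ne w\in\V_L\cap\V_R$. We use the weight $\Omega$ that equals $\omega_1^{-1}$ on $[x_-,x_0]$, $\omega_1$ on $[x_0,0]$, and $e^{-S/h}\omega_2^{-1}$ on $[0,x_+]$. It satisfies $|h\Omega'/\Omega|\le\sqrt{(V_j-E)_+}$ for both $j$. Also $\int\Omega^2/p_j\lesssim1$, since $\Omega$ decays outside the well and $p_1^2\ge h$.

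We apply Proposition \ref{pert}(ii) three times. By \eqref{bc}, the boundary terms at $x_\pm$ are always $\ord(h)(\|w_1\|_1+\|w_2\|_2)$.
\begin{itemize}
\item On $[x_-,x_+]$, with $(y^-,y^+)=(\vo,v)$, we get $\|w_2\|_2\lesssim\e\|w_1\|_1$.
\item On $[x_0,x_+]$, with $(y^-,y^+)=(u,u^+)$ and $c_R=\{w_1,u^+\}(x_0)$, we get $\|w_1-c_Ru\|_1\lesssim\delta\|w_1\|_1$.
\item On $[x_-,x_0]$, we get symmetrically $\|w_1-c_Lu_L\|_1\lesssim\delta\|w_1\|_1$ for some $c_L$.
\end{itemize}
Comparing at $x_0$ gives $|c_L|\asymp|c_R|\asymp\|w_1\|_1$. We normalize $w$ by $c_R=1$. Then $\{u,u_L\}=\ord(\delta)$ and
\be\label{state}
N_2w_2\lesssim\e\Omega,\qquad N_1(w_1-u)\lesssim\delta\Omega\ \ (x\ge x_0),\qquad N_1(w_1-c_Lu_L)\lesssim\delta\Omega\ \ (x\le x_0).
\ee

On $J=[x_0,x_0+c(E-\min V_1+h)^{1/2}]$ one has $N_1u\asymp1$ and $p_1\asymp|J|\gtrsim h/p_1$. The equation and interpolation give $\|hu'\|_{L^2(J)}\lesssim|J|\,\|u\|_{L^2(J)}$, so $\|u\|_{L^2(J)}\gtrsim1$. In the same way $\|u_L\|_{L^2(-\infty,x_0)}\gtrsim1$. For $x<t$, the kernel of $(P_1-z)^{-1}$ is $u_L(x)u(t)/h\{u,u_L\}$. As $P_1$ is self-adjoint, it follows that
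$$
{\rm dist}(z,{\rm spec}\,P_1)\lesssim h|\{u,u_L\}|\lesssim h\delta .
$$
Hence $z=e_k+\ord(h\delta)$ for some $k$.

If $E\le E_0$, we can say more. In that case $P_2-z$ is elliptic on $x\le0$, and $w$ is exponentially small near $0$. For a cutoff $\chi$ supported in $x<0$ and equal to $1$ outside a small neighborhood of $\R_+$, the second equation of the system gives $\chi w_2=\ord(h)$ in the semiclassical space $H^1$. The first then gives $(P_1-z)\chi w_1=\ord(h^2)$ in $L^2$. So
\be\label{low}
z=e_k+\ord(h^2)\qquad(E\le E_0).
\ee
In all cases $L|z-e_k|\lesssim h\delta$, and Proposition \ref{hermite} applies with $\vartheta\lesssim\delta$. Comparing at $x_0$ gives $c_L=(-1)^k+\ord(\delta)$. Thus $N_1(w_1-\varphi_k)\lesssim\delta\Omega$ on $[x_-,x_+]$, and
\be\label{norm}
\|w\|^2_{L^2(-\infty,x_+)}=\A'(e_k)/g_k+\ord(\delta).
\ee

These estimates are uniform when $W$ is replaced by $tW$, $0\le t\le1$. The resonances are the zeros of the $4\times4$ determinant of holomorphic bases of $\V_L$ and $\V_R$. For no $t$ does this determinant vanish on the circle $|z-\tilde e_k|=ch$. For $t=0$ it is a product of two scalar Wronskians, and by Proposition \ref{scalar} it has exactly one zero inside the circle, which is simple. So the same is true for $t=1$. This defines $E_k(h)$, which is continuous in $h$, and proves the first assertion of the theorem.

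\subsection{The widths}
Let $z=E_k$, and write $w=\alpha Z+w^\flat$, where $\alpha$ is chosen so that $\{u^+,w_1^\flat\}(0)=0$. By \eqref{YZ} and \eqref{state}, $\alpha=1+\ord(\delta)$. Put $\beta=w_2^\flat(x_+)/\vo(x_+)$.

On $[0,x_+]$, with the weight $\omega_2^{-1}$, apply Proposition \ref{pert}(i) to $w_2^\flat-\beta\vo$. Apply Proposition \ref{pert}(ii) to $w_1^\flat$, with $(y^-,y^+)=(u,u^+)$. Since $w^\flat\in\V_R$, we obtain
\be\label{flat}
N_1w_1^\flat\lesssim\e|\beta|\omega_2^{-1},\qquad N_2(w_2^\flat-\beta\vo)\lesssim\delta|\beta|\omega_2^{-1}.
\ee
Now $[Y,w]=0$, because both solutions lie in $\V_L$. Hence $\alpha T(z,h)=[Y,w^\flat]$. At $x=0$, by \eqref{YZ} and \eqref{flat}, the right side is $\beta(\{v,\vo\}+\ord(\delta))$. Therefore
\be\label{beta}
|\beta|=|T(z,h)|\,(1+\ord(\delta)).
\ee

Green's formula reads
$$
\im z\,\|w\|^2_{L^2(-\infty,x_+)}=-\frac h{2i}\,[\bar w,w](x_+).
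$$
By \eqref{bc} and \eqref{flat}, $[\overline{w^\flat},w^\flat](x_+)=2i|\beta|^2(1+\ord(h))$. The other terms involve $[\bar Z,y](x_+)$ with $y\in\V_R$. We have $[\hat Z,y]=0$. Moreover $\overline{\hat Z(z)}=\hat Z(\bar z)$, and the Cauchy data of $\hat Z(\bar z)-\hat Z(z)$ at $x_+$ are $\ord(|\im z|/h)$. Since $u(x_+)$ is exponentially small, these terms are $\ord(e^{-c/h}|\im z|)$. Thus
\be\label{green}
\im z\,\big(\|w\|^2_{L^2(-\infty,x_+)}+\ord(e^{-c/h})\big)=-h|\beta|^2(1+\ord(h)).
\ee
In particular $|\im z|\lesssim h|T(z,h)|^2\lesssim h\e|T(z,h)|$. So \eqref{cauchy} gives $T(E,h)=T(z,h)(1+\ord(\e^2))$. Together with \eqref{norm}, \eqref{beta} and \eqref{green}, this proves \eqref{exact}.

Finally, $|\p_ET_0|\lesssim Lh^{-1}\e e^{-S/h}$ and $L|\re E_k-e_k|\lesssim h\delta$. Hence \eqref{width} follows from \eqref{exact}.
\epf

\section{Proof of Theorem \ref{zeros}}

(i) Write $T_0=h^{1/3}(a\ai(y)-b\ai'(y))$ with $y=-h^{-2/3}\zeta$. For $y\le-c$, the vector $(a\ai-b\ai',|y|^{-1/2}(a\ai'-by\ai))$ is the image of $(\ai,|y|^{-1/2}\ai')$ under a rotation multiplied by $(a^2+b^2|y|)^{1/2}$. For $|y|\le c$, one of the two terms of $T_0$ dominates, since $\ai(0)\ai'(0)\ne0$. It follows that, for $E\ge0$,
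\be\label{env}
|T_0|+h\rho^{-1}|\p_ET_0|\asymp\e,\qquad|\p_E^nT_0|\lesssim\e(\rho/h)^n.
\ee
For $E\geq E_0$, the functions $d_1(x_0,x_+)$ and $d_2(x_-,x_+)$ are analytic in $E$. So $T(\cdot,h)$ extends from the real axis to a holomorphic function that is $\ord(\e)$ on discs of radius $ch$. Hence $\p_E^3(T-T_0)=\ord(\e h^{-3})$. Interpolating with $T-T_0=\ord(\delta\e)$, we find
$$
\p_E(T-T_0)=\ord(\e\delta^{2/3}/h)=o(\e\rho/h),
$$
because $\delta\lesssim h^{2/3}$ and $\rho\ge h^{1/3}$.

By \eqref{env}, within distance $ch/\rho$ of $E^0$ we have $|\p_ET_0|\asymp\e\rho/h$, and so $\p_ET=(1+o(1))\p_ET_0$. Thus $T$ has exactly one zero $E^\sharp=E^0+\ord(h\delta/\rho)$ there, and $T(E,h)=(1+o(1))T_0(E-E^\sharp+E^0,h)$. Outside these neighborhoods $|T_0|\asymp\e$, and the same relation holds. We conclude by \eqref{exact}.

\smallskip
(ii) and (iii). Fix $k$ large, and use $e=e_k$ as a parameter, so that $h=\A(e)/(k+\frac12)\pi$. The function $t_k(e)=T(\re E_k,h)$ is real and continuous, and
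$$
t_k(e)=T_0(e,h)+\ord(\delta\e e^{-S/h}).
$$
If $t_k(e)=0$, then $E_k$ is real by \eqref{exact}. In that case $\beta=0$ by \eqref{beta}, and $w^\flat=0$ by \eqref{flat}. So $w=\alpha Z$ is in $L^2(\R)$, and $E_k$ is an eigenvalue. It is embedded, since $E_k>V_2^++c$. It therefore suffices to find changes of sign of $t_k$.

For $e=\lambda h^{2/3}$ with $\lambda$ bounded, $t_k$ divided by a power of $h$ tends to a nonzero multiple of $\ai(-\tau_3^{-2/3}\lambda)$ if $r_0(0)\ne0$, and of $\ai'(-\tau_3^{-2/3}\lambda)$ if $r_0(0)=0$. The limit changes sign at $\lambda=\tau_3^{2/3}a_n$. This proves (ii), and also (iii) for $E_*=0$.

Near $E_*>0$,
$$
h^{-1/2}t_k=\sqrt{\pi/\sigma}\,\big(r_0(0)e^{-1/4}\sin\Phi+r_1(0)e^{1/4}\cos\Phi\big)+o(1),\qquad
\Phi=\frac\pi4+\frac{(2k+1)\pi\,\zeta(e)^{3/2}}{3\A(e)}.
$$
The function $\zeta^{3/2}/\A$ is analytic for $e>0$. It is not constant, since it tends to $0$ as $e\to0$. So the variation of $\Phi$ on any fixed interval tends to infinity with $k$, and $t_k$ changes sign in that interval.

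Finally, by \eqref{laplace}, $t_k$ changes sign near a negative energy at which $r_0(0)+r_1(0)\sqrt{|e|}$ does.
\epf

\section{Proof of Theorem \ref{sharp} and Corollary \ref{cor}}

\noindent{\bf Proof of Theorem \ref{sharp}:}\quad
Here $\e\asymp\eta\asymp h^{1/2}$ and $g_k=1+\ord(h)$. By \eqref{low}, we may replace $e_k$ by $E=\re E_k$. Fix points $x_1(E)<x'<0<x''<x_2(E)$, at a fixed distance from each other, and set
$$
\ell=\frac{r_0(0)^2+r_1(0)^2E}{4\sigma\sqrt{|E|}}\,h\log\frac1h,\qquad G=\omega_1\omega_2e^{S/h}.
$$
Then $G(0)=1$, and $G(x)\le e^{-c(x^2-t^2)/h}G(t)$ for $t$ between $0$ and $x$.

Write $w_1=au+a^+u^+$, with $a=\{w_1,u^+\}$ and $a^+=\{u,w_1\}$. On intervals that stay away from $0$, $\delta$ may be replaced by $h$ in \eqref{ints} and \eqref{pair}. Also, $w$ is exponentially small on $[x',x_+]$. So $a(x')=1+\ord(h)$, and the proof of \eqref{norm} now gives $\|w\|^2=\A'(E)+\ord(h)$.

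On $[x',0]$ the Liouville-Green forms give $W^*u\,W^\flat u^+=(r_0^2-r_1^2q_1)/2\sqrt{q_1}+\ord(h)$. Since $a'=-u^+Ww_2$, \eqref{ibp} and \eqref{state} yield, for $x'\le x\le0$,
$$
a(x)=1-h\int_{x'}^{\min(x,-\eta)}\frac{r_0^2-r_1^2q_1}{2\sqrt{q_1}\,D}\,dt+\ord(h)=1+\ell+\ord\big(h\log(2+|x|/\eta)\big).
$$
For $x\ge0$ we have $\Omega=\omega_1/G$, and \eqref{ibp} gives
$$
G(x)|a(x)-a(0)|\lesssim\e^2+h\int_{\eta\le t\le x}t^{-1}e^{-c(x^2-t^2)/h}dt\lesssim h.
$$
On $[x',x_+]$ the weight $\omega_1$ decays at a rate $\gtrsim1/h$. Direct integration of $(a^+)'=uWw_2$ from $x_+$ therefore gives $|a^+|\lesssim(h+\e h^{5/6})\omega_1\Omega$. Altogether, $f=w_1-(1+\ell)u$ satisfies $\omega_2N_1f\lesssim he^{-S/h}$ on $[x',x_+]$.

Let $b=\{v,w_2\}$. Then $b'=vW^*w_1$, and $b(x')$ is negligible. Apply \eqref{ibp} to $f$ and $v$, and use \eqref{laplace}. This gives
\be\label{bplus}
b(x_+)=(1+\ell)T_0-h\int_{[x',x_+]_\eta}\frac{Wv\,Ww_2}D\,dx+\ord(h^{3/2}e^{-S/h}).
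\ee
By \eqref{state}, the parts of the integral over $[x',-\eta]$ and $[x'',x_+]$ go into the remainder.

On $[\eta,x'']$, write $w_2=bv^-+b^-v$, where $v^-$ is the decaying Liouville-Green solution with $\{v,v^-\}=1$. Direct integration from $x''$ gives $\omega_2|b^-|\lesssim(h+e^{-c(x''-x)/h})\Omega$, so the term $b^-v$ also goes into the remainder. Splitting $w_1=u+(w_1-u)$ and using \eqref{ibp}, we get $b(x)=b(x_+)+\ord(\e(G+\delta)e^{-S/h})$. Finally,
$$
Wv\,Wv^-=-(r_0^2-r_1^2q_2)/2\sqrt{q_2}+\ord(h).
$$
Hence the integral term in \eqref{bplus}, with its sign, equals $\ell\,b(x_+)+\ord(h^{3/2}e^{-S/h})$. It follows that
$$
b(x_+)=(1+2\ell)T_0+\ord(h^{3/2}e^{-S/h}).
$$
As $Z(x_+)$ is negligible, $|b(x_+)|=|\beta|(1+\ord(h))$ up to a negligible term. The result now follows from \eqref{green}.
\epf

\noindent{\bf Proof of Corollary \ref{cor}:}\quad
Here $\e\asymp\eta\asymp h^{2/3}$ and $\delta\asymp h$, so \eqref{imag} is a case of \eqref{width}. Since $e_k=\lambda_kh^{2/3}+\ord(h^{4/3})$, expanding $T_0$ gives \eqref{oldim} with the remainder $\ord(h^3)$.

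Let $\varphi$ be the solution $u$ at the energy $\tilde e_k$. It is an eigenfunction of $P_1$, and $N_1(w_1-\varphi)\lesssim h\Omega$ by Proposition \ref{hermite} and \eqref{state}. Up to exponentially small terms,
$$
(E_k-\tilde e_k)\int\varphi w_1\,dx=h\int\varphi Ww_2\,dx,
$$
and $\int\varphi w_1\,dx=\A'(0)+\ord(h^{2/3})$. By \eqref{ibp} and \eqref{state},
$$
\int\varphi Ww_2\,dx=h\int_{|x|\ge\eta}\frac{r_1^2(h\varphi')^2}{D}\,dx+\ord(h^{4/3}).
$$
The forbidden regions and the $Ch^{2/3}$-neighborhoods of the turning points contribute $\ord(h^{1/3})$ to the last integral. Elsewhere, with $p=(\tilde e_k-V_1)^{1/2}$, one has $(h\varphi')^2=p\sin^2(h^{-1}\int p+{\rm const})+\ord(h/p^2)$. We integrate the oscillating part by parts and replace $\tilde e_k$ by $0$, each at the cost of $\ord(h^{1/3})$. The integral is then $\frac12\int_{x^*}^0r_1^2\sqrt{-V_1}\,D^{-1}dx+\ord(h^{1/3})$, and \eqref{real} follows.
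\epf

\end{document}
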